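\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\g}{\mathbf g}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{Diagonal invariants of projective reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caselli stated that, for $G(r,p,q,n)$ acting on $k$ sets of variables, certain averaged monomials form a basis of the diagonal invariants over the tensorial invariants. We show that for $n\ge4$ this holds if and only if $k\le 2$. We then obtain a basis for all values of the parameters by applying an explicit projection to the same monomials before averaging. This basis is valid whenever $n!$ is invertible, and over $\C$ it extends to the covariants of every irreducible representation.
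\end{abstract}

\maketitle

\section{Introduction}
When a finite complex reflection group $G$ acts on $k$ sets of variables, the polynomials fixed by the diagonal action form a free module of rank $|G|^{k-1}$ over the polynomials that are invariant in each set separately. The two algebras are called the diagonal and the tensorial invariants, and it is a classical problem to write down a basis of the first over the second. For the symmetric group, the work of Garsia and Gessel \cite{GG} shows that the degrees in such a basis are the major indices of $k$ permutations with product one. For $k=2$, bases of averaged monomials are known in type $A$ \cite{GS,Re,Al,BL} and in type $B$ \cite{BB,Go}.

Caselli \cite{Ca} placed the problem in the setting of the projective reflection groups $G=G(r,p,q,n)$, which contain the infinite family $G(r,p,n)$. He attached a monomial $a_{g_1,\dots,g_k}$ to each $k$-tuple with product one in the dual group $G^*$. His main result \cite[Theorem 8.4]{Ca} states that the averages $a_{g_1,\dots,g_k}^\#$ are a basis for every $k$. (We cite the arXiv version throughout.)

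We show that this statement is false for all $r,p,q$ as soon as $n\ge4$ and $k\ge3$, and also when $n=3$ and $k\ge4$ (Theorem \ref{fail}). Our main result (Theorem \ref{main}) solves the problem for all parameters. We define commuting operators $U_1,\dots,U_n$ by explicit divided differences, and we prove that the polynomials
\[
\Big(\prod_{i<j}\frac{U_j-U_i+1}{j-i+1}\;a_{g_1,\dots,g_k}\Big)^{\#},\qquad g_1,\dots,g_k\in G^*,\quad g_1\cdots g_k=1,
\]
are a basis. They have the index set and the multidegrees predicted in \cite{Ca}. The result goes beyond the original statement in two further ways. It holds over every ring in which $n!$ is invertible, a hypothesis that cannot be weakened for $G=S_n$ and $k\ge3$ (Proposition \ref{sharp}). It also extends from the invariants to the covariants of every irreducible representation of $G$ (Theorem \ref{cov}). We know of no earlier explicit basis that is valid for all $n$ when $k\ge3$.

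The operators come from the theory of Cherednik algebras. For $k=1$ they are, up to normalization, those of Dunkl and Opdam \cite{DO} with the derivative term removed. Griffeth \cite{Gr} used them to construct an eigenbasis of the coinvariant algebra whose leading terms are descent monomials. Versions with coefficients in a module appear in \cite{DL}. The idea of iterating such a construction over several sets of variables is due to Bechtloff Weising \cite{BW}, who works with double affine Hecke algebras at generic parameters and obtains vector space bases of Hecke invariants. We use a degenerate, colored form of this iteration. In this form the operators are linear over the tensorial invariants, and their joint eigenspaces are indexed by $G^*$.

Our basis elements are in general not averages of single monomials. We do not know an explicit basis of that kind for $k\ge3$ and arbitrary $n$, and we do not treat the exceptional reflection groups.

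The paper is organized as follows. In \S\ref{not} we fix notation and recall the descent monomials, whose averages are studied in \S\ref{ave}. We construct the operators in \S\ref{dunkl} and describe their eigenspaces in \S\ref{wei}. The main theorem is proved in \S\ref{diag} and extended to covariants in \S\ref{covs}.

\section{Descent monomials}\label{not}
Let $p\mid r$, $q\mid r$ and $pq\mid rn$. The group $G=G(r,p,q,n)$ is the quotient of $G(r,p,n)$ by its scalar subgroup of order $q$, and $G^*\eqdef G(r,q,p,n)$ has the same order. A \emph{color} is an element of $(\Z/r)^n$. It is \emph{scalar} if it is a multiple of $(r/p,\dots,r/p)$. The elements of $G^*$ are the symbols $g=[\sigma;c]$, where $|g|\eqdef\sigma\in S_n$ and $c$ is a color with $\sum c_i\equiv0 \bmod q$, taken modulo scalar colors. We compose permutations from right to left, so the product of \cite{Ca} reads
\[
[\sigma;c]\,[\sigma';c']=[\sigma'\sigma;\ c_1+c'_{\sigma(1)},\dots,c_n+c'_{\sigma(n)}].
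\]
Let $[c]_s$ be the least nonnegative residue of $c$ modulo $s$. The partition $\lambda(g)$ is determined by $\lambda_n(g)=[c_n]_{r/p}$ and
\[
\lambda_i(g)-\lambda_{i+1}(g)=\begin{cases}r&\text{if $c_i=c_{i+1}$ and $\sigma(i)>\sigma(i+1)$,}\\ [c_i-c_{i+1}]_r&\text{otherwise.}\end{cases}
\]
Thus $g=[\sigma;\lambda(g)]$. Let $\Par$ be the set of partitions with $n$ nonnegative parts that are scalar modulo $r$, and let $m_\nu$ be the monomial symmetric polynomial.

Let $K$ be a commutative ring and $X_l=(x_{l,1},\dots,x_{l,n})$ for $1\le l\le k$. We write $P$ for the $K$-span of the monomials whose degree in each $X_l$ is divisible by $q$. The group $S_n$ acts by $\sigma x_{l,i}=x_{l,\sigma(i)}$. The color of a monomial is the vector of column sums of its $k\times n$ exponent matrix, modulo $r$. We let
\begin{itemize}
\item $\T$ be the span of the products $m_{\nu^{(1)}}(X_1)\cdots m_{\nu^{(k)}}(X_k)$ with $\nu^{(l)}\in\Par$, and $\T_+$ its ideal of positive degree;
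\item $\D$ be the span of the $S_n$-orbit sums of the monomials in $P$ of scalar color.
\end{itemize}
Both algebras commute with change of the ring $K$. For $K=\C$ they are the tensorial invariants $P^{G^k}$ and the diagonal invariants $P^G$ \cite[\S8]{Ca}. We denote the average over $G$ by $f^\#$. If $f$ has scalar color this is the average over $S_n$, which is defined whenever $n!$ is invertible in $K$.

For $K=\C$ the $G$-module $P/\T_+P$ is the $k$-th tensor power of the regular representation \cite[Proposition 3.1]{Ca}. Hence, for every $G$-module $N$,
\begin{equation}\label{rank}
(P\otimes N)^G\text{ is a free $\T$-module of rank }|G|^{k-1}\dim N.
\end{equation}
In particular a generating family of this size is a basis.

Consider first a single set of variables $X$, and put $a_g\eqdef|g|(X^{\lambda(g)})$. For $\alpha\in\mathbb N^n$ let $\sigma_\alpha$ be the permutation that lists the indices by decreasing $\alpha_i$, with ties listed in increasing order. Among vectors with the same sum, we write $\beta\prec\alpha$ if $\beta$ has smaller Euclidean norm, or has the same norm and is lexicographically smaller. The next lemma is the usual straightening law (compare \cite{Al,ABR}).

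\begin{lem}\label{str}
Suppose that $q\mid\sum\alpha_i$, and let $\lambda$ be the decreasing rearrangement of $\alpha$. Put $g=[\sigma_\alpha;\lambda]$ and $\nu=\lambda-\lambda(g)$. Then $\alpha\mapsto(g,\nu)$ is a bijection onto $G^*\times\Par$, and $m_\nu a_g-X^\alpha$ is a sum of monomials $X^\beta$ with $\beta\prec\alpha$.
\end{lem}
\begin{proof}
A pair $(\sigma,\lambda)$ comes from some $\alpha$ exactly when $\lambda_i>\lambda_{i+1}$ at every descent of $\sigma$. For a given $g$, the partitions with this property and with $g=[\sigma;\lambda]$ form the set $\lambda(g)+\Par$. This gives the bijection.

The terms of $m_\nu a_g$ are the $\sigma(X^{\lambda(g)+\nu'})$, where $\nu'$ is a rearrangement of $\nu$. By the rearrangement inequality, the norm is maximal exactly when $\nu'$ arises by permuting $\nu$ inside the level sets of $\lambda(g)$. On such a set $\sigma$ is increasing and $\nu$ is weakly decreasing. So among these terms $\nu'=\nu$ gives the lexicographically largest exponent.
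\end{proof}

For $\g=(g_1,\dots,g_k)\in(G^*)^k$ with $\sigma_l=|g_l|$ we define recursively
\[
a_\g\eqdef\sigma_k\big(X_k^{\lambda(g_k)}\,a_{g_1,\dots,g_{k-1}}\big),\qquad a_\emptyset=1.
\]
Put $\pi=\sigma_k\cdots\sigma_1$. The exponent of $x_{l,\pi(j)}$ in $a_\g$ is $\lambda_{\sigma_{l-1}\cdots\sigma_1(j)}(g_l)$. Therefore the color $\gamma$ of $a_\g$ satisfies
\begin{equation}\label{col}
g_1\cdots g_k=[\pi;\gamma_{\pi(1)},\dots,\gamma_{\pi(n)}].
\end{equation}
If $g_1\cdots g_k=1$, then $a_\g$ is the monomial called $\mathcal X^{A(g_1,\dots,g_k)}$ in \cite{Ca}.

\section{Averaged monomials}\label{ave}
In this section $K=\C$. The proof of \cite[Theorem 8.4]{Ca} asserts that, when $a_\g$ is multiplied by monomial symmetric polynomials, all terms but one have strictly smaller exponent partitions. However, the two terms of $x_{1,1}x_{2,2}(x_{3,1}+x_{3,2})$ have the same exponent partitions. The next result shows that this gap can be filled for $k\le2$, but not in general.

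\begin{thm}\label{fail}
The family $\{a_\g^\#:g_1\cdots g_k=1\}$ is a $\T$-basis of $\D$ if $k\le2$. It does not generate $\D$ if $n\ge4$ and $k\ge3$, or if $n\ge3$ and $k\ge4$.
\end{thm}
\begin{proof}
If $k=1$ then $\D=\T$. Let $k=2$. For an exponent matrix $A$ of scalar color put $Q(A)=(\sum_{l,j}A_{lj}^2,\ \sum_jA_{1j}A_{2j})$, ordered lexicographically. We show, by induction on the degree and then on $Q$, that the averaged monomial $[A]$ lies in the module generated by the family. This suffices by \eqref{rank}.

By the bijection of \cite[Theorem 8.3]{Ca}, the columns of $A$ are, in some order, the pairs $(\lambda_j,\mu_{\sigma(j)})$. Here $\sigma=|g|$ for some $g\in G^*$, and both $\lambda-\lambda(g)$ and $\mu-\lambda(g^{-1})$ lie in $\Par$. If both vanish, then $[A]=a_{g,g^{-1}}^\#$. Otherwise we may assume, by the symmetry between the rows, that $\nu=\lambda-\lambda(g)\ne0$. Replace the first row by $\lambda(g)$ to get $A'$. Then $m_\nu(X_1)[A']$ is the sum of the $[A'']$, where $A''$ is obtained by adding a rearrangement of $\nu$ to the first row of $A'$. The second row is weakly decreasing on each level set of $\lambda(g)$. Two uses of the rearrangement inequality give $Q(A'')\le Q(A)$, with equality only if $A''$ is $A$ up to the order of its columns. This completes the induction.

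For the negative statements it is enough to find a nonzero $G$-invariant linear form $\Theta$ on $P$ that vanishes on $\T_+P$ and on every $a_\g$ with $g_1\cdots g_k=1$. Indeed, such a form is nonzero on $\D$, but is zero on the module generated by the family.

Let $v_1,\dots,v_n$ be the orthogonal projections of the standard basis of $\mathbb R^n$ onto the hyperplane of vectors with sum zero. Define linear maps on $\C[X]$ by
\[
\theta_1(x_i^r)=v_i,\qquad \theta_2(x_i^{2r}x_j^r)=v_iv_j^t-v_jv_i^t\quad(i\ne j),
\]
and by zero on all other monomials. For $n\ge3$ both maps vanish on the ideal generated by $(x_1\cdots x_n)^{r/p}$ and the elementary symmetric polynomials $e_h$ in $x_1^r,\dots,x_n^r$. The only products to check are $e_1$ for $\theta_1$, and $x_i^{2r}e_1$, $x_i^rx_j^re_1$, $x_i^re_2$ for $\theta_2$. They are killed because $\sum v_i=0$ and $\theta_2$ is skew in $i,j$.

Let $n\ge4$ and $k\ge3$, and define
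\[
\Theta\big(f_1(X_1)\cdots f_k(X_k)\big)=\mathrm{tr}\big(\theta_2(f_1)\theta_2(f_2)\theta_2(f_3)\big)\prod_{l>3}f_l(0).
\]
This form is invariant and kills $\T_+P$. The values of $\theta_2$ span the skew-symmetric endomorphisms of a space of dimension $n-1\ge3$. On these the trace of a triple product is a nonzero alternating form. In particular $\Theta\neq0$.

Suppose that $g_1\cdots g_k=1$ and $\Theta(a_\g)\ne0$. Then $g_l=1$ for $l>3$, and $\lambda(g_l)=(2r,r,0,\dots,0)$ for $l\le3$. The latter gives $\sigma_l(1)>\sigma_l(2)>\sigma_l(3)$. Write $a_\g=\prod_{l\le3}x_{l,i_l}^{2r}x_{l,j_l}^r$ and $\pi_l=\sigma_{l-1}\cdots\sigma_1$, and read $l$ modulo $3$. Then
\[
\pi_l(i_l)=1,\quad\pi_l(j_l)=2,\quad\pi_{l+1}(i_l)=\sigma_l(1)\ge3,\quad\pi_{l+1}(j_l)=\sigma_l(2)\ge2.
\]
So $i_l\notin\{i_{l+1},j_{l+1}\}$ and $j_l\ne i_{l+1}$. Hence each $i_l$ occurs only once among the six indices. Whether or not two of the $j_l$ coincide, some permutation then exchanges two of the pairs $(i_l,j_l)$ and fixes the third. Since $\Theta$ is invariant and alternating, we get $\Theta(a_\g)=0$, a contradiction.

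For $n\ge3$ and $k\ge4$ put $u_l=\theta_1(f_l)$, and use instead the form
\[
\big(\langle u_1,u_2\rangle\langle u_3,u_4\rangle-\langle u_2,u_3\rangle\langle u_4,u_1\rangle\big)\prod_{l>4}f_l(0).
\]
On $x_{1,1}^rx_{2,1}^rx_{3,2}^rx_{4,2}^r$ it takes the value $1-2/n\ne0$. If it is nonzero on $a_\g$, then $a_\g=\prod_{l\le4}x_{l,i_l}^r$ and $\sigma_l(1)>1$ for $l\le4$. As before, $i_l\ne i_{l+1}$ for all $l$ modulo $4$. All four scalar products then equal $-1/n$, so the value is zero.
\end{proof}

\begin{remark}
A small instance is $G=S_4$ with $g_1=g_2=g_3=4213$, where $a_\g=x_{1,1}^2x_{2,3}^2x_{3,4}^2\,x_{1,2}x_{2,2}x_{3,2}$. For $k\ge3$ the theorem leaves aside the cases $n\le2$ and $n=k=3$. The results below cover these as well.
\end{remark}

\section{Dunkl operators in several sets of variables}\label{dunkl}
In this section and the next, $K$ is $\Z[1/n!]$ or $\C$. We consider torsion-free $K$-modules graded by colors, with an action of $S_n$ that permutes the colors in the natural way. On elements of color $c$, let $t_{ij}$ act as the transposition $(ij)$ if $c_i=c_j$, and as zero otherwise. Put $s_i=(i,i+1)$ and $\eta_i=s_it_{i,i+1}$, so that $\eta_i$ is the projection onto the colors with $c_i=c_{i+1}$.

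Suppose that $Y_1,\dots,Y_n$ are color-preserving operators with $\sigma Y_i\sigma^{-1}=Y_{\sigma(i)}$. Then the operators $U_i\eqdef Y_i+\sum_{j<i}t_{ij}$ satisfy
\begin{equation}\label{rel}
U_{i+1}s_i=s_iU_i+\eta_i,\qquad U_is_i=s_iU_{i+1}-\eta_i,\qquad U_js_i=s_iU_j\quad(j\ne i,i+1).
\end{equation}

\begin{defn}
A module with such operators is a \emph{Hecke module} if the $U_i$ commute and $\prod_i(z-U_i)=\prod_i(z-i)$, where $z$ is an indeterminate.
\end{defn}

The name refers to the generalized graded Hecke algebra of \cite{RS}. The first example is $K$ itself, in color $0$, with $Y_i=1$ and $U_i=i$.

Let $M$ be a Hecke module. We let $S_n$ act diagonally on $K[X]\otimes M$. If $f$ has color $c$, we give $F=X^\alpha\otimes f$ the color $\gamma=\alpha+c$, and for $i\ne j$ we define
\begin{equation}\label{D}
D_{ij}F\eqdef\Big(\sum_{0\le u<\alpha_j-\alpha_i}-\sum_{\alpha_j-\alpha_i\le u<0}\Big)\,X^\alpha(x_i/x_j)^u\otimes(ij)f.
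\end{equation}
Both sums are restricted to $u\equiv c_i-c_j \bmod r$. The result is a polynomial of color $\gamma$. Summing the geometric series in $y=x_i/x_j$ gives
\begin{equation}\label{D2}
(1-y^r)D_{ij}F=y^{[c_i-c_j]_r}\,(1\otimes(ij))F-y^{[\gamma_i-\gamma_j]_r}\,(ij)F.
\end{equation}

\begin{prop}\label{ind}
The operators $Y_i\eqdef1\otimes Y_i+\sum_{j\ne i}D_{ij}$ make $K[X]\otimes M$ a Hecke module.
\end{prop}
\begin{proof}
Clearly $\sigma Y_i\sigma^{-1}=Y_{\sigma(i)}$, so \eqref{rel} holds. Multiplication by $x_i$ or $x_j$ moves an endpoint of the range in \eqref{D} by one. Reading off the extra term, we find $[D_{ij},x_j]=x_jt_{ij}$ and $[D_{ij},x_i]=-t_{ij}x_i$. The other variables commute with $D_{ij}$. It follows that
\[
U_nx_n=x_nY_n,\qquad U_ix_n=x_n(U_i+t_{in})\quad(i<n).
\]
Let $\omega$ be the cycle with $\omega(1)=n$ and $\omega(i+1)=i$. Then $\omega U_1\omega^{-1}=Y_n$ and $\omega U_{i+1}\omega^{-1}=U_i+t_{in}$. So the operator $\Phi=x_n\omega$ of Knop and Sahi \cite{KS} satisfies $U_i\Phi=\Phi U_{i+1}$, with indices modulo $n$.

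By \eqref{rel} we have $[U_i,U_j]s_h=s_h[U_{s_h(i)},U_{s_h(j)}]$. The common kernel of the commutators $[U_i,U_j]$ is therefore stable under $S_n$ and $\Phi$. It contains $1\otimes M$, on which the $D_{ij}$ vanish. Since $1\otimes M$ generates $K[X]\otimes M$ under $S_n$ and $\Phi$, the $U_i$ commute. Finally, the coefficients of $\prod(z-U_i)$ commute with $\Phi$ and, by \eqref{rel}, with $S_n$. So they act everywhere by the same scalars as on $1\otimes M$.
\end{proof}

Start from $M=K$ and adjoin $X_1,\dots,X_k$ in this order. The operators preserve the degree in each $X_l$, so $P$ becomes a Hecke module. Explicitly,
\begin{equation}\label{U}
U_i=1+\sum_{j<i}t_{ij}+\sum_{l=1}^k\sum_{j\ne i}D_{ij}^{(l)},
\end{equation}
where $D_{ij}^{(l)}$ is the operator \eqref{D} on $K[X_l]\otimes K[X_1,\dots,X_{l-1}]$, extended linearly over the later variables. Multiplication by $m_\nu(X_l)$, for $\nu\in\Par$, commutes with the transpositions in \eqref{D2} and does not change $c_i-c_j$ or $\gamma_i-\gamma_j$. Hence \emph{the operators $U_i$ are $\T$-linear}.

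\begin{lem}\label{tri}
In $K[X]\otimes M$ we have, for all $h$ and all $f\in M$,
\[
U_{\sigma_\alpha(h)}(X^\alpha\otimes\sigma_\alpha f)\equiv X^\alpha\otimes\sigma_\alpha U_hf\pmod{\textstyle\bigoplus_{\beta\prec\alpha}X^\beta\otimes M}.
\]
\end{lem}
\begin{proof}
Let $i=\sigma_\alpha(h)$ and $F=X^\alpha\otimes f'$. Up to terms whose exponents have smaller norm, $D_{ij}F$ equals $X^\alpha\otimes t_{ij}f'$ if $\alpha_j>\alpha_i$, equals $-t_{ij}F$ if $\alpha_j<\alpha_i$, and is zero otherwise.

Now add $\sum_{j<i}t_{ij}F$. For $j<i$ and $\alpha_j<\alpha_i$ the two multiples of $t_{ij}F$ cancel. For $j<i$ and $\alpha_j=\alpha_i$ we have $t_{ij}F=X^\alpha\otimes t_{ij}f'$. In every other surviving term $\pm t_{ij}F$, the larger exponent moves to the right, so $(ij)\alpha\prec\alpha$. Thus $U_iF\equiv X^\alpha\otimes(Y_i+\sum_jt_{ij})f'$, where $j$ runs over $\sigma_\alpha(1),\dots,\sigma_\alpha(h-1)$. The operator in parentheses is $\sigma_\alpha U_h\sigma_\alpha^{-1}$.
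\end{proof}

\section{Weight spaces}\label{wei}
In a Hecke module each $U_i$ is annihilated by $\prod_h(z-h)$, and the differences of the roots are units of $K$. So the module is the direct sum of the joint eigenspaces of the $U_i$. By the definition, each tuple of eigenvalues is a permutation $w$ of $1,\dots,n$. A \emph{weight vector} of \emph{weight} $w$ is an element $f$, homogeneous in color, with $U_if=w(i)f$ for all $i$. For $\pi\in S_n$ we put
\[
\Pi_\pi\eqdef\prod_{i<j}\frac{U_{\pi(j)}-U_{\pi(i)}+1}{j-i+1},\qquad\Pi\eqdef\Pi_{\mathrm{id}}.
\]
This is the projection onto the weight $\pi^{-1}$. Indeed, it acts as $1$ on that weight. If $w\pi\ne\mathrm{id}$, then some value appears in $w\pi$ to the left of its predecessor, and the corresponding factor vanishes.

For $g\in G^*$ with $|g|=\pi$, let $M_g$ be the span of the weight vectors of weight $\pi^{-1}$ whose color $\gamma$ satisfies $g=[\pi;\gamma_{\pi(1)},\dots,\gamma_{\pi(n)}]$. Then $P=\bigoplus_gP_g$ as a $\T$-module. We put $E_\g\eqdef\Pi_{|g_1\cdots g_k|}\,a_\g$.

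\begin{prop}\label{eig}
For each $g\in G^*$, the polynomials $E_\g$ with $g_1\cdots g_k=g$ are a $\T$-basis of $P_g$.
\end{prop}
\begin{proof}
Consider the products $b=m_{\nu^{(1)}}(X_1)\cdots m_{\nu^{(k)}}(X_k)\,a_\g$, with $\nu^{(l)}\in\Par$ and $\g\in(G^*)^k$. We claim that they are a $K$-basis of $P$, and that in each multidegree they can be ordered so that
\[
U_{\pi(j)}b=jb+\text{earlier elements},\qquad\pi=\sigma_k\cdots\sigma_1.
\]
This is clear for $k=0$. For $k>0$, let $b'$ be the product formed from the first $k-1$ sets of variables, and let $\alpha$ correspond to $(g_k,\nu^{(k)})$ under Lemma \ref{str}. Then $\sigma_\alpha=\sigma_k$, and $b\equiv X_k^\alpha\otimes\sigma_\alpha b'$ modulo terms with $X_k$-exponent $\beta\prec\alpha$. Order the elements $b$ first by $\alpha$ and then by $b'$. The claim now follows by induction from Lemma \ref{tri}.

It follows that $\Pi_\pi b=b+{}$earlier elements. So the elements $\Pi_\pi b$ are again a $K$-basis of $P$. As $\Pi_\pi$ is $\T$-linear, this says that the $E_\g$ are a $\T$-basis of $P$. Finally $E_\g\in P_{g_1\cdots g_k}$ by \eqref{col}.
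\end{proof}

Let $f$ be a weight vector of weight $w$ and color $c$. The usual intertwining operators are given by
\[
\tau_if\eqdef s_if-\kappa f,\qquad\kappa=\begin{cases}1/(w(i+1)-w(i))&\text{if }c_i=c_{i+1},\\0&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{int}
With this notation the following hold.
\begin{enumerate}
\item The vector $\tau_if$ has weight $ws_i$ and color $s_ic$.
\item If $w(i)>w(i+1)$ and $\Av$ is the average over a subgroup of $S_n$ containing $s_i$, then $\Av(\tau_if)$ is a unit times $\Av(f)$.
\item If $s_if=\pm f$, then $KS_nf$ is a submodule, and in each of its weights the value $w(i)$ stands to the left of the value $w(i+1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is immediate from \eqref{rel}. In (2) the factor is $1-\kappa$, which is $1$ or $(d+1)/d$ with $1\le d<n$.

For (3), induction on the length of $\sigma$ and \eqref{rel} show that $U_{\sigma(j)}\sigma f-w(j)\sigma f$ is a combination of vectors $\sigma'f$ with $\sigma'$ shorter than $\sigma$. If $\sigma(i)>\sigma(i+1)$, then $\sigma f=\pm\sigma s_if$ and $\sigma s_i$ is shorter. So the vectors $\sigma f$ with $\sigma(i)<\sigma(i+1)$ span $KS_nf$, and the $U_j$ act on them triangularly. The weights that occur are therefore among the $w\sigma^{-1}$ with $\sigma(i)<\sigma(i+1)$.
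\end{proof}

\section{Diagonal invariants}\label{diag}
We can now prove the main result. Recall that $\Pi=\prod_{i<j}(U_j-U_i+1)/(j-i+1)$, with $U_i$ given by \eqref{U}.

\begin{thm}\label{main}
Let $G=G(r,p,q,n)$ and $k\ge1$, and let $K$ be any commutative ring in which $n!$ is invertible. Then
\[
\{(\Pi\,a_{g_1,\dots,g_k})^\#:\ g_1,\dots,g_k\in G^*,\ g_1\cdots g_k=1\}
\]
is a basis of the diagonal invariant algebra $\D$ as a module over the tensorial invariant algebra $\T$.
\end{thm}
\begin{proof}
By change of ring we may assume that $K=\Z[1/n!]$. The space $P_1$ is spanned by the weight vectors of weight $\mathrm{id}$ and scalar color. By Proposition \ref{eig}, it is enough to prove that the $\T$-linear map $P_1\to\D$, $f\mapsto f^\#$, is bijective.

The module $\D$ is spanned by the averages of weight vectors $f$ of scalar color. If the weight of $f$ has a descent at $i$, then $f^\#$ is a unit times $(\tau_if)^\#$ by Lemma \ref{int}(2). The weight of $\tau_if$ has one inversion fewer. After finitely many steps we reach $P_1$, so the map is surjective.

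Now let $f\in P_1$ be a weight vector, and put $f'=\tau_if=(s_i-1)f$. Then $f'$ has weight $s_i$, and $s_if'=-f'$. By Lemma \ref{int}(3) the identity is not a weight of $KS_nf'$. Hence $\Pi\sigma f'=0$, that is $\Pi\sigma s_if=\Pi\sigma f$, for all $\sigma$ and $i$. It follows that $\Pi\sigma f=\Pi f=f$ for all $\sigma$, and so $\Pi(f^\#)=f$. Thus the map is injective, and its inverse is $\Pi$.
\end{proof}

The basis element attached to $\g$ has degree $|\lambda(g_l)|$ in $X_l$. So the multigraded Hilbert series that was deduced in \cite{Ca} from the averaged monomials is correct.

Modular vector invariants often fail to be Cohen--Macaulay (see \cite{Ke}). A direct argument shows that the hypothesis on $K$ is the right one for symmetric groups.

\begin{prop}\label{sharp}
Let $G=S_n$ and $k\ge3$, and let $K$ be a field in which $n!=0$. Then $\D$ is not free over $\T$.
\end{prop}
\begin{proof}
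Put $S=K[X]$, $\Lambda=S^{S_n}$ and $\delta=(n-1,\dots,1,0)$. The $\Lambda$-module $\bar S=S/\sum_\sigma(\sigma-1)S$ has the same Hilbert series as $\Lambda$. The map $\Lambda\to\bar S$ kills $m_\delta$, so it is not surjective. Hence $\bar S/\Lambda_+\bar S$ is nonzero in some degree $d>0$. This gives an invariant linear form $\theta$ on $S$, supported in degree $d$, with $\theta(\Lambda_+S)=0$ and $\theta(X^\beta)\ne0$ for some $\beta$.

Let $\varepsilon(f)$ be the coefficient of $X^\delta$ in $\sum_\sigma\sgn(\sigma)\sigma f$. Such alternating sums have no terms of degree less than $|\delta|$, so $\varepsilon(\Lambda_+S)=0$. For $F\in\D$, let $\Theta(F)\in K[X_1]$ be obtained by applying $\varepsilon$ in $X_2$ and $\theta$ in $X_3$, and setting the later variables to zero. The orbit sum of $X_1^\alpha X_2^\delta X_3^{\beta'}$ is sent to $\theta(X^{\beta'})\sum_\sigma\sgn(\sigma)\sigma X_1^\alpha$, and all other orbit sums are sent to zero. So $\Theta(F)$ has no terms of degree less than $|\delta|$. Therefore the coefficient of $X_1^\delta$ in $\Theta(F)$ vanishes for $F\in\T_+\D$. It does not vanish on the orbit sum of $X_1^\delta X_2^\delta X_3^\beta$.

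Thus $\D/\T_+\D$ is nonzero in multidegree $(|\delta|,|\delta|,d,0,\dots,0)$. If $\D$ were free, the Hilbert series of this quotient would be the ratio of those of $\D$ and $\T$, which does not depend on $K$. By Theorem \ref{main} over $\C$, there would then be a tuple with product one in which $g_1=g_2$ is the longest permutation, $g_3\ne1$, and $g_l=1$ for $l>3$. This is impossible.
\end{proof}

\section{Covariants}\label{covs}
In this section $K=\C$. We find a basis of $(P\otimes N)^G$ for every irreducible $G$-module $N$. For $k=1$, bases of these modules are provided by higher Specht polynomials \cite{ATY,MY}.

We recall Young's orthogonal form (see \cite{HR} and \cite[\S6]{Ca}). Let $\mu=(\mu^{(0)},\dots,\mu^{(r-1)})$ be an $r$-tuple of Young diagrams with $n$ boxes in all and with $q\mid\sum_c c\,|\mu^{(c)}|$. For a standard tableau $T$ of shape $\mu$, let $c_i(T)$ be the index of the diagram containing $i$, and let $\mathrm{ct}_i(T)$ be the content of its box. The $G$-module $N_\mu$ has a basis $(v_T)$. Diagonal matrices act on $v_T$ as on a monomial of color $-c(T)$. If $c_i(T)\ne c_{i+1}(T)$ then $s_iv_T=v_{s_iT}$. Otherwise
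\begin{equation}\label{young}
s_iv_T=\tfrac1d\,v_T+\sqrt{1-\tfrac1{d^2}}\;v_{s_iT},\qquad d=\mathrm{ct}_{i+1}(T)-\mathrm{ct}_i(T),
\end{equation}
and we call $i$ a \emph{descent} of $T$ if $d<0$. The tableau $s_iT$ is standard unless $d=\pm1$.

Let $\Gamma$ be the group of cyclic shifts of the $r$ components, by multiples of $r/p$, that fix $\mu$. It acts freely on the tableaux, and its action on $N_\mu$ commutes with $G$. For a character $\rho$ of $\Gamma$, the vectors $v_{T,\rho}=\sum_{\xi\in\Gamma}\rho(\xi)v_{\xi T}$ span a module $N_{\mu,\rho}$, with one basis vector for each $\Gamma$-orbit. Every irreducible $G$-module is of this form.

Cut the sequence $1,\dots,n$ after each $i$ such that $c_i(T)\ne c_{i+1}(T)$ or $i$ is a descent. We call the resulting intervals $B_1,\dots,B_h$ the \emph{runs} of $T$. Let $\pi$ be the permutation whose one-line notation lists $B_h,\dots,B_1$, each in increasing order, and put
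\[
g_T\eqdef[\pi;c_{\pi(1)}(T),\dots,c_{\pi(n)}(T)]\in G^*.
\]
This element depends only on the $\Gamma$-orbit of $T$.

\begin{thm}\label{cov}
Let $T$ run over representatives of the $\Gamma$-orbits of standard tableaux of shape $\mu$, and let $\g$ run over the $k$-tuples with $g_1\cdots g_k=g_T$. Then the elements $(E_\g\otimes v_{T,\rho})^\#$ are a $\T$-basis of $(P\otimes N_{\mu,\rho})^G$.
\end{thm}
\begin{proof}
We claim that every subquotient $M$ of the Hecke module $P/\T_+P$ satisfies
\begin{equation}\label{span}
(M\otimes N_\mu)^G=\sum_T(M_{g_T}\otimes v_T)^\#.
\end{equation}
Granting this, take $M=P/\T_+P$ and project onto $N_{\mu,\rho}$. By Proposition \ref{eig} and the graded Nakayama lemma, the given elements generate $(P\otimes N_{\mu,\rho})^G$. Their number is $|G|^{k-1}\dim N_{\mu,\rho}$, so they are a basis by \eqref{rank}.

The functors $M\mapsto M_g$ and $M\mapsto(M\otimes N_\mu)^G$ are exact. So in proving \eqref{span} we may assume that $M$ is simple.

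We first note that $\tau_if=0$ whenever $f$ is a weight vector with $c_i=c_{i+1}$ and $|w(i)-w(i+1)|=1$. Otherwise $\tau_if=(s_i\mp1)f$ would be an eigenvector of $s_i$ generating $M$, and Lemma \ref{int}(3) would exclude $w$ from the weights of $M$.

Choose a weight vector $f\ne0$, of color $c$, whose weight $w$ has as many inversions as possible. If $w(i)<w(i+1)$, then $\tau_if=0$ by maximality. So $s_if=\kappa f$, which forces $\kappa=1$. That is, $c_i=c_{i+1}$, $w(i+1)=w(i)+1$ and $s_if=f$. Let $B_1,\dots,B_h$ be the maximal intervals on which $w$ increases. On each of them $c$ is constant and $w$ takes consecutive values. Hence $w^{-1}$ lists $B_h,\dots,B_1$.

Suppose that $B_j$ and $B_{j+1}$ have the same color. Let $B$ be their union, and let $\Av_B$ be the average over the permutations of $B$. Then $\Av_Bf=0$. To see this, sort the weight on $B$ by applying operators $\tau_i$ at descents. By Lemma \ref{int}(2), each step multiplies the average by a nonzero number. One step exchanges the least value on $B_j$ with the greatest value on $B_{j+1}$. These values are consecutive, so that step gives zero.

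Put $\psi(v)=(f\otimes v)^\#$. Since $M=\C S_nf$, the map $\psi$ sends $N_\mu$ onto $(M\otimes N_\mu)^G$. Averaging over diagonal matrices shows that $\psi(v_T)=0$ unless $c(T)-c$ is scalar, and from now on we consider only such $T$. We have $\psi(s_iv)=\psi(v)$ if $i$ and $i+1$ lie in the same $B_j$, and $\psi(\Av_Bv)=0$ for $B$ as above. An \emph{inversion} of $T$ is a pair $i<i'$ in the same diagram with $\mathrm{ct}_i(T)>\mathrm{ct}_{i'}(T)$.

If $T$ has a descent $i$ inside some $B_j$, then \eqref{young} gives
\[
\big(1-\tfrac1d\big)\psi(v_T)=\sqrt{1-\tfrac1{d^2}}\;\psi(v_{s_iT}).
\]
So $\psi(v_T)$ is zero if $d=-1$. Otherwise it is a positive multiple of $\psi(v_{s_iT})$, and $s_iT$ has fewer inversions. The image of $\psi$ is therefore spanned by the $\psi(v_T)$ with $T$ \emph{sorted}, meaning without descents inside any $B_j$.

Let $T$ be sorted, and suppose that it has no descent at the junction of two intervals $B_j,B_{j+1}$ of the same color. Their union $B$ then fills a horizontal strip from left to right. By Pieri's rule there is a nonzero vector $u=\sum\beta_{T'}v_{T'}$ with $\Av_Bu=u$, where $T'$ runs over the standard refillings of this strip. These refillings are connected by the moves $T'\mapsto s_iT'$, so \eqref{young} lets us take all $\beta_{T'}>0$. The case $d=-1$ does not occur inside a horizontal strip. So each $\psi(v_{T'})$ is a positive multiple of $\psi(v_{T''})$ for a sorted refilling $T''$. The relation $\psi(u)=0$ thus expresses $\psi(v_T)$ in terms of sorted refillings $T''\ne T$, all of which have more inversions than $T$.

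By descending induction on the number of inversions, the image of $\psi$ is spanned by the $\psi(v_T)$ such that the runs of $T$ are exactly $B_1,\dots,B_h$. For these $T$ we have $f\in M_{g_T}$. This proves \eqref{span}.
\end{proof}

For the trivial representation there is one tableau, $g_T=1$, and we recover Theorem \ref{main} over $\C$.

\begin{thebibliography}{99}
\bibitem{ABR} R. M. Adin, F. Brenti and Y. Roichman, \emph{Descent representations and multivariate statistics}, Trans. Amer. Math. Soc. 357 (2005), 3051--3082.
\bibitem{Al} E. E. Allen, \emph{The descent monomials and a basis for the diagonally symmetric polynomials}, J. Algebraic Combin. 3 (1994), 5--16.
\bibitem{ATY} S. Ariki, T. Terasoma and H.-F. Yamada, \emph{Higher Specht polynomials}, Hiroshima Math. J. 27 (1997), 177--188.
\bibitem{BW} M. Bechtloff Weising, \emph{Higher rank Macdonald polynomials}, arXiv:2502.10965.
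\bibitem{BB} F. Bergeron and R. Biagioli, \emph{Tensorial square of the hyperoctahedral group coinvariant space}, Electron. J. Combin. 13 (2006), R38.
\bibitem{BL} F. Bergeron and F. Lamontagne, \emph{Decomposition of the diagonal action of $S_n$ on the coinvariant space of $S_n\times S_n$}, S\'em. Lothar. Combin. 52 (2004), B52e.
\bibitem{Ca} F. Caselli, \emph{Projective reflection groups}, arXiv:0902.0684.
\bibitem{DL} C. F. Dunkl and J.-G. Luque, \emph{Vector-valued Jack polynomials from scratch}, SIGMA 7 (2011), 026.
\bibitem{DO} C. F. Dunkl and E. M. Opdam, \emph{Dunkl operators for complex reflection groups}, Proc. London Math. Soc. 86 (2003), 70--108.
\bibitem{GG} A. M. Garsia and I. Gessel, \emph{Permutation statistics and partitions}, Adv. Math. 31 (1979), 288--305.
\bibitem{GS} A. M. Garsia and D. Stanton, \emph{Group actions on Stanley--Reisner rings and invariants of permutation groups}, Adv. Math. 51 (1984), 107--201.
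\bibitem{Go} J. M. G\'omez, \emph{A basis for the diagonally signed-symmetric polynomials}, arXiv:1303.3491.
\bibitem{Gr} S. Griffeth, \emph{Jack polynomials and the coinvariant ring of $G(r,p,n)$}, arXiv:0806.3292.
\bibitem{HR} T. Halverson and A. Ram, \emph{Murnaghan--Nakayama rules for characters of Iwahori--Hecke algebras of the complex reflection groups $G(r,p,n)$}, Canad. J. Math. 50 (1998), 167--192.
\bibitem{Ke} G. Kemper, \emph{On the Cohen--Macaulay property of modular invariant rings}, J. Algebra 215 (1999), 330--351.
\bibitem{KS} F. Knop and S. Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. 128 (1997), 9--22.
\bibitem{MY} H. Morita and H.-F. Yamada, \emph{Higher Specht polynomials for the complex reflection group $G(r,p,n)$}, Hokkaido Math. J. 27 (1998), 505--515.
\bibitem{RS} A. Ram and A. V. Shepler, \emph{Classification of graded Hecke algebras for complex reflection groups}, Comment. Math. Helv. 78 (2003), 308--334.
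\bibitem{Re} V. Reiner, \emph{Quotients of Coxeter complexes and $P$-partitions}, Mem. Amer. Math. Soc. 95 (1992), no. 460.
\end{thebibliography}

\end{document}
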